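# The secure degrees-of-freedom region of wireless X networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the entire secure degrees-of-freedom (SDoF) region of the single-antenna X network with $M$ transmitters and $K$ receivers, for any specification of which messages must be hidden from which receivers. The result holds with strong secrecy, for time-varying channels and for almost all constant channels. In particular, the sum SDoF with confidential messages is $K(M-1)/(K+M-2)$ for all $K,M\ge2$, which closes the gap left by Wang, Xiao, Skoglund and Poor. The theorem also covers external eavesdroppers with known or unknown channels. With no secrecy requirements, it shows that the Cadambe–Jafar outer bound is the exact DoF region of the X network.

## 1. Previous results and what is new

In an X network, every transmitter has an independent message for every receiver. The messages are *confidential* if each receiver must learn nothing about those intended for the others. To our knowledge, the best previous results are as follows.

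* **Confidential messages.** For time-varying channels, Gou and Jafar [2] achieved sum SDoF $\frac{K(M-1)}{K+M-1}$. Wang, Xiao, Skoglund and Poor [1] proved the upper bound $\frac{K(M-1)}{K+M-2}$ and attained it for $K=2$. Their conference version also states tightness for $M=2$. For $K,M\ge3$ the gap remained open.
* **External eavesdropper with known channel.** The sum SDoF was placed between $\frac{K(M-1)}{K+M-1}$ and $\frac{K(M-1)}{K+M-2+1/M}$ in [1].
* **Special message sets.** Xie and Ulukus [6,7] found the SDoF regions of the multiple-access wiretap channel and the interference channel. Mukherjee, Xie and Ulukus [8] found the sum SDoF of both, and the multiple-access region, when the eavesdropper's channel is unknown.
* **No secrecy.** Cadambe and Jafar [3] found the sum DoF and an outer bound on the region; see [4] for constant channels. Wang [5] showed that this outer bound is tight for two receivers and left the general case open.

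Theorem 1 below gives the exact region in all these settings, for all $K$ and $M$.

The main new ingredient is the achievability proof, which has two steps. First we *design* a network, whose gains are values of rational functions, in which any given rational point of the outer bound is attained by linear algebra. Then we show that a generic network can *emulate* the designed one with arbitrarily small loss.

The first step is related to the Cauchy–Vandermonde structure of cross-subspace alignment [10]. The second uses the monomial signalling of [3,4], in a spirit similar to aligned network diagonalization [11]. The converse uses the "secrecy penalty" and "role of a helper" arguments of [6,1], and the aligned-image argument of [9] as applied in [8].

## 2. Model and results

Let $\mathbb K=\mathbb C$, as in [1], or $\mathbb K=\mathbb R$. Put $\beta=\dim_{\mathbb R}\mathbb K$ and $L=\frac\beta2\log P$. Logarithms are binary. Receiver $k\in[K]$ observes
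$$Y_k(t)=\sum_{m=1}^M h_{km}(t)X_m(t)+N_k(t),$$
with independent standard Gaussian noises. Every codeword of length $n$ satisfies $\sum_t|X_m(t)|^2\le nP$. The gains are known to all terminals and follow one of two models.

* *Time-varying:* the matrices $h(t)$ are i.i.d. and have a density. Their entries are bounded in modulus away from $0$ and $\infty$.
* *Constant:* $h(t)=h$, and statements hold for Lebesgue-almost every $h$.

There may also be a *hidden eavesdropper*, who observes
$$Z(t)=\sum_m\gamma_m(t)X_m(t)+N_0(t).$$
The vectors $\gamma(t)$ are i.i.d., with a bounded density of bounded support in $\mathbb K^M$. They are independent of the other gains, the noises, the messages and the inputs. An eavesdropper whose gains *are* known to the transmitters is simply a receiver with no messages.

Let $E=[K]\times[M]$. For $(k,m)\in E$, transmitter $m$ has a uniform message $W_{km}$ for receiver $k$, and all messages are independent. Encoders may use independent private randomness. There is no common randomness and no feedback.

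A **secrecy pattern** consists of two arbitrary, possibly empty, families.

* $\mathcal S$ is a family of pairs $(k,F)$, where $F\subseteq E$ contains no message for receiver $k$. The leakage of such a pair is $I(W_F;Y_k^n\mid h^n)$.
* $\mathcal S_0$ is a family of sets $F\subseteq E$. The leakage of such a set is $I(W_F;Z^n\mid h^n,\gamma^n)$.

A matrix $d=(d_{km})$ is *achievable* if there are rates $R_{km}(P)=d_{km}L+o(L)$ at which, for each $P$, the error probability and all leakages can be made to tend to zero as $n\to\infty$. The **SDoF region** is the closure of the set of achievable $d$.

Define
$$r_k=\sum_m d_{km},\qquad c_m=\sum_k d_{km},\qquad d(F)=\sum_{e\in F}d_e,$$
$$s_m=1-\max_k\,(r_k-d_{km}).$$

**Theorem 1.** *For all $K,M\ge1$, every secrecy pattern and both channel models, the SDoF region is the set of $d\ge0$ satisfying*
$$c_m\le s_m\qquad\text{for all } m,\tag{1}$$
$$d(F)+r_k-d_{km}\le\sum_{m'\ne m}s_{m'}\qquad\text{for all }(k,F)\in\mathcal S\text{ and all }m,\tag{2}$$
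$$d(F)+1\le\sum_m s_m\qquad\text{for all }F\in\mathcal S_0.\tag{3}$$
*The converse holds even if each leakage is only required to satisfy $\limsup_n\frac1n(\text{leakage})=o(L)$.*

The normalized-equivocation criterion of [1] lies between these two notions of secrecy, so the theorem applies to it too. Each $s_m$ is a minimum of affine functions with integer coefficients, so the region is a rational polytope.

**Corollary 2.** *Let $K,M\ge2$, where $K$ counts the legitimate receivers. The exact sum SDoF is as follows.*

| Requirement | Sum SDoF |
|---|---|
| (a) Confidential messages | $\dfrac{K(M-1)}{K+M-2}$ |
| (b) All messages secret from each of one or more external eavesdroppers with known gains | $\dfrac{K(M-1)}{K+M-2+1/M}$ |
| (c) All messages secret from a hidden eavesdropper | $\dfrac{K(M-1)}{K+M-1}$ |

*In (b) and (c), also requiring confidentiality does not change the region.*

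*Proof.* An eavesdropper with known gains adds a zero row to $d$ and does not change any $s_m$. In the three cases, the secrecy inequalities are respectively
$$d(E)-d_{km}\le\sum_{m'\ne m}s_{m'},\qquad d(E)\le\sum_{m'\ne m}s_{m'},\qquad d(E)+1\le\sum_{m'}s_{m'}.$$
Each implies the one before it.

By convexity and symmetry, the sum is maximized at a point where all $KM$ entries equal some $x$. There $s_m=1-(M-1)x$, and the inequalities become
$$xM(K+M-2+\theta)\le M-1,\qquad\theta=0,\ 1/M,\ 1\ \text{ respectively}.$$
Each of these implies (1), which reads $x(K+M-1)\le1$. ∎

For example, the $3\times3$ network with confidential messages has sum SDoF $3/2$, whereas the previous lower bound was $6/5$. Part (b) also confirms the conjecture in [1] that their lower bound can be exceeded when the only adversary is an external eavesdropper.

Taking the empty pattern gives a second consequence.

**Corollary 3.** *Without secrecy, the DoF region of the X network equals the outer bound of [3], namely*
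$$\{d\ge0:\ r_k+c_m-d_{km}\le1\ \text{ for all }k,m\}.$$

As a check, Theorem 1 recovers both regions of [7]. For the multiple-access wiretap channel it gives $d_m+(M-1)\sum_jd_j\le M-1$. For the confidential interference channel it gives $d_i+d_j\le1$ for $i\ne j$, and $Kd_i+\sum_{j\ne i}d_j\le K-1$.

## 3. Tools

### Rounding

Write $[\,\cdot\,]$ for coordinatewise rounding to $\mathbb Z$ or $\mathbb Z[i]$, and $\mathsf h$ for differential entropy. If $U\in\mathbb K^n$ has finite second moment and $N$ is independent standard Gaussian noise, then
$$\mathsf h(U+N)=H([U])+O(n),\tag{4}$$
with an absolute implied constant. Indeed,
$$\mathsf h(U+N)\le H([U])+\mathsf h(U+N-[U]),$$
$$H([U])\le I(U;U+N)+H([U]-[U+N]),$$
and both differences have bounded second moment in each coordinate. Since the constant is absolute, (4) also holds under any conditioning that is independent of $N$.

### Aligned images

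The next lemma is a version of the bound of Davoodi and Jafar [9]. We prove the form we need.

**Lemma 4.** *Let $X^n$ be any random input that satisfies the power constraints and is independent of $\gamma^n$. Let $a(t)\in\mathbb K^M$ be deterministic, with $\|a(t)\|\le C_0$. Put $\bar Y=([a(t)\cdot X(t)])_{t\le n}$ and $\bar Z=([\gamma(t)\cdot X(t)])_{t\le n}$. Then*
$$H(\bar Y)\le H(\bar Z\mid\gamma^n)+n\,o(L),$$
*uniformly in $n$, in the $a(t)$ and in the law of $X^n$.*

*Proof.* For each possible value $y$ of $\bar Y$, independently draw $x_y$ from the law of $X^n$ given $\bar Y=y$. Take $\Theta=(x_y)_y$ independent of $(\bar Y,\gamma^n)$. Then $x_{\bar Y}$ has the law of $X^n$, so we may assume $X^n=x_{\bar Y}$. We have
$$H(\bar Y)=H(\bar Y\mid\Theta,\gamma^n)\le H(\bar Z\mid\gamma^n)+H(\bar Y\mid\bar Z,\Theta,\gamma^n).$$

Let $\mathcal A$ be the set of $y'$ with $[\gamma(t)\cdot x_{y'}(t)]=\bar Z_t$ for all $t$. This set is determined by $(\bar Z,\Theta,\gamma^n)$ and contains $\bar Y$.

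Condition on $\Theta$ and on $\bar Y=y$. For a given $y'$, put $\Delta_t=x_y(t)-x_{y'}(t)$. Then $C_0\|\Delta_t\|\ge|y_t-y'_t|-2$. Membership of $y'$ in $\mathcal A$ requires $|\gamma(t)\cdot\Delta_t|\le2$ for all $t$. These events are independent. By the assumptions on the density, each has probability at most $\min(1,O(\|\Delta_t\|^{-\beta}))$. Hence, for a constant $C$,
$$\Pr(y'\in\mathcal A\mid\Theta,\bar Y=y)\le\prod_t C(1+|y_t-y_t'|)^{-\beta}.$$

Fix $\eta>0$. Let $w(y)=\prod_t(1+|y_t|)^{-\eta}$ and $w(\mathcal A)=\sum_{y'\in\mathcal A}w(y')$. For $u,v>0$ we have $u^{-\beta}v^{-\eta}\le u^{-\beta-\eta}+v^{-\beta-\eta}$. Also, $(1+|j|)^{-\beta-\eta}$ is summable over a lattice of dimension $\beta$. Therefore $\mathbb E\,w(\mathcal A)\le C_\eta^n$.

By the inequalities of Gibbs and Jensen, and the power constraint,
$$H(\bar Y\mid\bar Z,\Theta,\gamma^n)\le\mathbb E\log\frac{w(\mathcal A)}{w(\bar Y)}\le n\log C_\eta+n\eta\,(L+O(1)).$$
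Since $\eta$ is arbitrary, the lemma follows. ∎

### Diophantine approximation

For $\alpha\in\mathbb Z^E$, write $h^\alpha=\prod_eh_e^{\alpha_e}$.

**Lemma 5** (Kleinbock–Margulis [12] for $\mathbb R$; Kleinbock [13, Theorem 1.1] for $\mathbb C$). *Let $\Gamma\subset\mathbb Z_{\ge0}^E$ contain $0$ and have $T\ge3$ elements. For almost every $h\in\mathbb K^E$ and every $\eta>0$, there is $c>0$ such that*
$$\Big|\sum_{\alpha\in\Gamma}q_\alpha h^\alpha\Big|\ge c\,\|q\|_\infty^{\,1-T/\beta-\eta}\qquad\text{for all }q\in\mathbb Z^\Gamma\setminus\{0\}.$$

This is the extremality of the analytic map $h\mapsto(h^\alpha)_{\alpha\in\Gamma\setminus\{0\}}$, whose coordinates together with $1$ are linearly independent. Extremality allows finitely many exceptional $q$. They are absorbed into $c$, because almost every $h$ is a root of no nonzero integer polynomial.

### Outer coding

The last tool removes small errors and small leakages. The argument is standard; compare [15].

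**Lemma 6.** *Consider a memoryless channel with independent inputs $V_e$, $e\in E$, each uniform on a finite set $\mathcal V_e$. Suppose the receiver of $e$ has a finite-valued estimate $\hat V_e$ with $H(V_e\mid\hat V_e)\le\lambda$. Suppose also that $I(V_F;O)\le\lambda$ for each of finitely many pairs $(O,F)$, where $O$ is a channel output and $F\subseteq E$. Then the rates*
$$R_e=\big(\log|\mathcal V_e|-(|E|+1)(\lambda+2)\big)^+$$
*are achievable by separate stochastic encoders, with vanishing error and with $I(W_F;O^n)\to0$ for every pair.*

*Proof.* Start with i.i.d. inputs. By the Slepian–Wolf theorem, there are functions $S_e$ of $V_e^n$, each with at most $2^{n(\lambda+1)}$ values, such that $(S_e,\hat V_e^n)$ determines $V_e^n$ with vanishing error. Let $W_e=\Psi_e(V_e^n)$, where the $\Psi_e$ are independent uniformly random functions with $\lfloor nR_e\rfloor$ output bits. Write $S=(S_e)$ and $\Psi=(\Psi_e)$.

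Fix $e$ with $R_e>0$. Let $U$ be either a constant, or $(O,V_{F\setminus e})$ for a pair with $e\in F$. In both cases $H(V_e\mid U)\ge\log|\mathcal V_e|-\lambda$. The variable $-\log p(V_e\mid U)$ is nonnegative. So Chernoff's bound shows that the event
$$G=\big\{p(V_e^n\mid U^n)\le|\mathcal V_e|^{-n}2^{n(\lambda+1)}\big\}$$
fails with exponentially small probability. By a union bound over the values of $S$, any guess of $V_e^n$ from $(U^n,S)$ satisfies
$$\Pr(G\text{ holds and the guess is correct})\le|\mathcal V_e|^{-n}2^{n(|E|+1)(\lambda+1)}\le2^{-n(R_e+1)}.$$

The leftover hash lemma [14] states the following. If a variable can be guessed from side information with probability at most $p$, then an $\ell$-bit universal hash of it is within total variation $\frac12\sqrt{2^\ell p}$ of being uniform and independent of the side information and the hash function.

Apply it conditionally on $G$. It shows that $W_e$ is exponentially close to being uniform and independent of $(U^n,S,\Psi)$. Now replace the $W_e$, $e\in F$, by uniform variables one at a time. This shows that $W_F$ is exponentially close to being uniform and independent of $(O^n,S,\Psi)$.

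By Markov's inequality, we can fix a value of $(S,\Psi)$ such that, conditionally on it, the error still vanishes and all these distances remain exponentially small. Under this conditioning the $V_e^n$ remain independent, and the channel law is unchanged.

To send $w$, encoder $e$ draws $V_e^n$ from its conditional law given $W_e=w$, or arbitrarily if that event is null. Using exactly uniform messages changes the joint law by an exponentially small amount. So the error vanishes, and $W_F$ is within some $\tau=2^{-\Omega(n)}$ of being uniform and independent of $O^n$. By continuity of entropy, $I(W_F;O^n)\le O(n\tau)+H_2(\tau)\to0$, where $H_2$ is the binary entropy. ∎

## 4. Converse

Condition throughout on $h^n$ and $\gamma^n$. The pairs (messages of transmitter $m$, $X_m^n$) are then independent for different $m$.

Let $\bar X_m=[X_m^n]$ and $\bar X=(\bar X_m)_m$. Let $\bar Y_k$ and $\bar Z$ be the rounded *noiseless* output sequences. Write $\lesssim$ for an inequality that holds up to $n\,o(L)$ for all large $n$.

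By (4), replacing an output by its rounded noiseless version changes its mutual information with any set of messages by $O(n)$. Hence Fano's inequality gives $H(W_{km}\mid\bar Y_k)\lesssim0$, and every rounded leakage is $\lesssim0$. The bounds on the gains also give
$$H(\bar Y_k\mid\bar X),\quad H(\bar Z\mid\bar X),\quad H\big(\bar X_m\mid\bar Y_k,(\bar X_{m'})_{m'\ne m}\big)\ =O(n),\tag{5}$$
because in each case only boundedly many values per slot remain possible.

Fix $k$ and $m$, and let $W'=(W_{km'})_{m'\ne m}$. By independence and (5),
$$\begin{aligned}H(\bar Y_k)&\ge I(W';\bar Y_k)+H\big(\bar Y_k\mid W',(\bar X_{m'})_{m'\ne m}\big)\\&\gtrsim nL(r_k-d_{km})+H(\bar X_m).\end{aligned}\tag{6}$$
The power constraint gives $H(\bar Y_k)\lesssim nL$ for every $k$. Therefore
$$H(\bar X_m)\lesssim nL\,s_m.\tag{7}$$

By Fano's inequality and (5), $H(W_e\mid\bar X)\lesssim0$ for every $e$. Writing $W_{\bullet m}$ for the messages of transmitter $m$, we get
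$$nL\,c_m\lesssim I(W_{\bullet m};\bar X)=I(W_{\bullet m};\bar X_m)\le H(\bar X_m).$$
Together with (7), this proves (1).

Now let $\bar O$ be a rounded output from which $W_F$ must be secret. Then
$$H(\bar O)\lesssim H(\bar O\mid W_F)\lesssim H(\bar X\mid W_F)\lesssim\sum_{m'}H(\bar X_{m'})-nL\,d(F).\tag{8}$$
For $\bar O=\bar Y_k$, combine (6) with (8), cancel $H(\bar X_m)$, and apply (7). This proves (2).

For $\bar O=\bar Z$, Lemma 4 gives $H(\bar Y_k)\lesssim H(\bar Z)$ for every $k$. The same steps then give the inequality in (2) for every $k$. Choosing $k$ with $r_k-d_{km}=1-s_m$ proves (3). ∎

## 5. A designed network

Let $\mathcal P_j$ be the space of polynomials in $\mathbb Q[z]$ of degree less than $j$, with $\mathcal P_0=\{0\}$.

**An example.** The following case underlies Corollary 2(a). Take $D=K+M-2$ and distinct rationals $\theta_{km}\notin[D]$. Each transmitter $m<M$ chooses $f_m\in\mathcal P_K$ so that $f_m(\theta_{km})$ is its symbol for receiver $k$. Transmitter $M$ sends noise $f_M\in\mathcal P_{K-1}$. Suppose that receiver $k$ could observe, at $z=1,\dots,D$, the function
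$$\sum_{m<M}\frac{f_m(z)}{z-\theta_{km}}+f_M(z).$$
This function has $M-1$ residues, which are the desired symbols. Its polynomial part has $K-1$ coefficients, all masked by $f_M$. So $D$ observations suffice to decode, and $K(M-1)$ symbols are delivered confidentially.

**The general construction.** Let $d$ be a rational point satisfying (1)–(3), with common denominator $D$. Define the integers
$$\delta_{km}=Dd_{km},\qquad\sigma_m=Ds_m,\qquad i_k=\max_m(\sigma_m-\delta_{km}).$$
By (1) and the definition of $s_m$,
$$\sigma_m\ge\sum_k\delta_{km},\qquad i_k\ge0,\qquad Dr_k+i_k\le D.\tag{9}$$
For $F\subseteq E$ and polynomials $b_{jm}$, write
$$\delta_m^F=\sum_{j:(j,m)\in F}\delta_{jm},\qquad b_m^F=\prod_{j:(j,m)\in F}b_{jm}.$$

**Lemma 7.** *There are polynomials $a_{km},b_{km}\in\mathbb Q[z]$, with $\deg b_{km}=\delta_{km}$ and $\deg a_{km}=i_k-\sigma_m+\delta_{km}$, that have the following properties.*

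*(i) They are pairwise coprime, and none vanishes at a point of $[D]$.*

*(ii) For every $(k,F)\in\mathcal S$, with $\nu_m=\sigma_m-\delta_{km}-\delta_m^F$,*
$$\sum_m a_{km}\,b_m^F\,\mathcal P_{\nu_m}=\mathcal P_{i_k}.$$

*Proof.* Consider all choices of polynomials of *at most* the stated degrees, and treat their coefficients as variables. The exact degrees and property (i) follow from the nonvanishing of finitely many leading coefficients, resultants and values. Each of these is a nonzero polynomial in the variables.

Fix $(k,F)\in\mathcal S$. Since $F$ contains no message for $k$, we have $0\le\nu_m\le i_k$. The degree bounds of the factors of $p_m=a_{km}b_m^F$ sum to $i_k-\nu_m$. Hence
$$(\pi_m)_m\longmapsto\sum_mp_m\pi_m\tag{10}$$
is a linear map from $\bigoplus_m\mathcal P_{\nu_m}$ to $\mathcal P_{i_k}$.

By (2), for every $m$,
$$\sum_{m'}\nu_{m'}=D\Big(\sum_{m'}s_{m'}-r_k-d(F)\Big)\ge\sigma_m-\delta_{km}.$$
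So $\sum_m\nu_m\ge i_k$. Put $j_m=\min(\nu_1+\dots+\nu_{m-1},\ i_k-\nu_m)$. Then the intervals $[j_m,j_m+\nu_m)$ cover $[0,i_k)$.

Since $0\le j_m\le i_k-\nu_m$, we can make $p_m=z^{j_m}$ by taking each of its factors to be a power of $z$ within its degree bound. Different $m$ involve different factors, so this can be done for all $m$ at once. For this choice, (10) is onto. Hence some $i_k\times i_k$ minor of (10) is a nonzero polynomial in the variables. (If $i_k=0$, no condition is needed.)

In total we need finitely many nonzero polynomials to be nonzero simultaneously. This holds at some rational point. ∎

Fix such polynomials. By the Chinese remainder theorem and division with remainder, a polynomial $f_m\in\mathcal P_{\sigma_m}$ corresponds linearly and bijectively to the data
$$v_{km}=f_m\bmod b_{km}\in\mathcal P_{\delta_{km}}\quad(k\in[K]),$$
$$u_m=f_m\operatorname{div}\textstyle\prod_kb_{km}\in\mathcal P_{\sigma_m-Dc_m}.$$
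Call the coefficients of the $v_{km}$ and $u_m$ *symbols*. The symbols of $v_{km}$ will carry message $(k,m)$, and those of $u_m$ will be artificial noise. The *$F$-symbols* are those of the $v_e$ with $e\in F$.

Define the designed gains and outputs by
$$g_{km}=\frac{a_{km}}{b_{km}},\qquad y_k=\sum_mg_{km}f_m.\tag{11}$$
For $t\in[D]$, each $g_{km}(t)$ is a nonzero rational number.

**Lemma 8.**

*(a) The values $y_k(1),\dots,y_k(D)$ determine $v_{k1},\dots,v_{kM}$.*

*(b) Let $(k,F)\in\mathcal S$. The matrix mapping all symbols to $(y_k(t))_{t\in[D]}$ keeps its rank when the columns of the $F$-symbols are deleted.*

*(c) Let $F\in\mathcal S_0$. There is a partition $[D]=I_1\sqcup\dots\sqcup I_M$ such that, for each $m$, the map from the symbols of $f_m$ to $(f_m(t))_{t\in I_m}\in\mathbb Q^{I_m}$ is onto even when the $F$-symbols are set to zero.*

*Proof.* (a) The polynomial $y_k\prod_mb_{km}$ has degree less than $i_k+Dr_k$, which is at most $D$ by (9). So the $D$ values determine it. Modulo $b_{km}$ it equals
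$$v_{km}\,a_{km}\prod_{m'\ne m}b_{km'}.$$
The factor multiplying $v_{km}$ is coprime to $b_{km}$, so $v_{km}$ is determined.

(b) Suppose only $F$-symbols are nonzero. Then $b_{km}$ divides $f_m$ for every $m$, so $y_k\in\mathcal P_{i_k}$.

On the other hand, take $f_m=b_{km}b_m^F\pi_m$ with $\pi_m\in\mathcal P_{\nu_m}$. These polynomials lie in $\mathcal P_{\sigma_m}$, and their $F$-symbols vanish. By Lemma 7(ii), they produce every $y_k\in\mathcal P_{i_k}$. So the columns of the $F$-symbols lie in the span of the other columns.

(c) The integers $\sigma_m-\delta_m^F$ are nonnegative by (9), and their sum is at least $D$ by (3). Choose a partition with $|I_m|\le\sigma_m-\delta_m^F$. The polynomials $f_m$ whose $F$-symbols vanish form the space $b_m^F\mathcal P_{\sigma_m-\delta_m^F}$. Since $b_m^F$ has no zero in $I_m$, interpolation gives the claim. ∎

## 6. Achievability: emulating the designed network

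Rational points are dense in every face of the polytope, so it suffices to treat the rational point $d$ of Section 5. Messages with $d_e=0$ will be given rate exactly zero.

Fix $\varepsilon\in(0,1)$ and an integer $J\ge2$. Let
$$B=\{0,\dots,J-1\}^E,\qquad\Gamma=\{0,\dots,J\}^E,\qquad T=|\Gamma|.$$
Call $\alpha\in\Gamma$ *interior* if $\alpha\in\{1,\dots,J-1\}^E$. Take $J$ so large that at least $(1-\varepsilon)T$ points are interior. Put $Q=\lfloor P^{\beta(1-\varepsilon)/(2T)}\rfloor$. Then
$$T\log Q\le L,\qquad|B|\log Q\ge(1-\varepsilon)^2L-O(1).\tag{12}$$
In this section, asymptotic notation refers to $P\to\infty$ with everything else fixed.

### Transmission

We use blocks of $D$ slots, numbered $t=1,\dots,D$. In each block, transmitter $m$ forms one polynomial $f_{m,\alpha}\in\mathcal P_{\sigma_m}$ for each $\alpha\in B$. All symbols of all these polynomials are independent and uniform on $\{0,\dots,Q-1\}$. Set $f_{m,\alpha}=0$ for $\alpha\notin B$.

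Let $V_{km}$ be the collection of the $\delta_{km}|B|$ symbols belonging to message $(k,m)$. The noise symbols are drawn privately and afresh in each block.

Write $g(t)=(g_{km}(t))_{(k,m)\in E}$. Choose a positive integer $\Lambda$, independent of $P$, such that $\Lambda g(t)^{-\alpha}f_{m,\alpha}(t)$ is an integer for all $m,\alpha,t$ and all integer symbols. These integers are $O(Q)$. Transmitter $m$ sends
$$X_m(t)=A\sum_{\alpha\in B}h(t)^\alpha\,\Lambda g(t)^{-\alpha}f_{m,\alpha}(t),\qquad A=\frac{\kappa\sqrt P}{Q}.\tag{13}$$
For a small enough constant $\kappa>0$, we always have $|X_m(t)|^2\le P$. Only the current gains are used.

Let $\mathbf e_{km}$ be the unit vectors of $\mathbb Z^E$. Multiplication by $h_{km}(t)$ shifts exponents by $\mathbf e_{km}$, and $g^{-(\alpha-\mathbf e_{km})}=g^{-\alpha}g_{km}$. Therefore
$$Y_k(t)=A\sum_{\alpha\in\Gamma}h(t)^\alpha\,\Lambda g(t)^{-\alpha}y_{k,\alpha}(t)+N_k(t),\tag{14}$$
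where
$$y_{k,\alpha}=\sum_mg_{km}\,f_{m,\alpha-\mathbf e_{km}}.$$
Thus **each received monomial carries one output of the designed network (11).** For fixed $k$, each polynomial $f_{m,\alpha'}$ with $\alpha'\in B$ occurs in exactly one $y_{k,\alpha}$.

### Decoding

The coefficients $\Lambda g(t)^{-\alpha}y_{k,\alpha}(t)$ in (14) are integers of size $O(Q)$. Consider all points $A\sum_{\alpha\in\Gamma}q_\alpha h^\alpha$ with integer coefficients of that size. By Lemma 5, for almost every $h$, distinct coefficient vectors give points at distance at least
$$c'AQ^{1-T/\beta-\eta}\ge c'\kappa P^{\varepsilon/2}Q^{-\eta},\tag{15}$$
where $c'=c'(h,\eta)>0$. For small $\eta$, this tends to infinity.

Nearest-point decoding therefore recovers all the $y_{k,\alpha}(t)$ with error probability tending to zero. In the time-varying model, this remains true after averaging over the gains, by dominated convergence.

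Lemma 8(a), applied to each $\alpha$, then recovers $V_{k1},\dots,V_{kM}$. By Fano's inequality,
$$H(V_e\mid\hat V_e)=o(L)\qquad\text{for all }e\in E.\tag{16}$$

### Leakage to receivers

Fix $(k,F)\in\mathcal S$. Let $\mathbf y_\alpha=(y_{k,\alpha}(t))_{t\in[D]}$, and let $V_{F,\alpha}$ be the $F$-symbols of the polynomials occurring in $y_{k,\alpha}$. The pairs $(V_{F,\alpha},\mathbf y_\alpha)$ are independent of each other and of the gains. So (14) and data processing give
$$I(V_F;Y_k^D,h^D)\le\sum_{\alpha\in\Gamma}I(V_{F,\alpha};\mathbf y_\alpha).$$

If $\alpha$ is interior, then $\alpha-\mathbf e_{km}\in B$ for every $m$, so all $M$ polynomials are present. Let $\rho$ be the rank in Lemma 8(b).

* Some $\rho$ coordinates of $\mathbf y_\alpha$ determine the others, and each takes $O(Q)$ values. Hence $H(\mathbf y_\alpha)\le\rho\log Q+O(1)$.
* By Lemma 8(b), there are $\rho$ symbols that are not $F$-symbols and whose columns are linearly independent. Conditioning on all other symbols gives $H(\mathbf y_\alpha\mid V_{F,\alpha})\ge\rho\log Q$.

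So each interior term is $O(1)$. There are at most $\varepsilon T$ other terms, and each is at most $D\log Q+O(1)$. By (12),
$$I(V_F;Y_k^D,h^D)\le\varepsilon DL+O(1).\tag{17}$$

### Leakage to the hidden eavesdropper

Fix $F\in\mathcal S_0$ and take the partition of Lemma 8(c). Define a virtual output $\bar Y$ by $\bar Y_t=[X_m(t)]$ for $t\in I_m$.

By (13) and (15), the pair $(\bar Y,h^D)$ determines the values
$$\big(f_{m,\alpha}(t):\ m\in[M],\ \alpha\in B,\ t\in I_m\big)$$
with error probability tending to zero. By Lemma 8(c) and the conditioning argument just used, these values have entropy at least $D|B|\log Q$ given $(V_F,h^D)$. Fano's inequality then gives
$$H(\bar Y\mid V_F,h^D)\ge D|B|\log Q-o(L).$$

Apply Lemma 4 conditionally on $(V_F,h^D)$, with $a(t)$ the $m$-th unit vector for $t\in I_m$. Together with (4), it yields
$$\mathsf h(Z^D\mid V_F,h^D,\gamma^D)\ge D|B|\log Q-o(L).$$
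The power bound gives $\mathsf h(Z^D\mid h^D,\gamma^D)\le DL+O(1)$. By (12),
$$I(V_F;Z^D,h^D,\gamma^D)\le2\varepsilon DL+o(L).\tag{18}$$

### Completing the proof

Successive blocks form a memoryless channel with inputs $V_e$. We regard the gains as part of the outputs, and the artificial noise as part of the channel. By (16)–(18), Lemma 6 applies with $\lambda=3\varepsilon DL$ for all large $P$. The power constraint holds for every input.

We have $\log|\mathcal V_e|=Dd_e|B|\log Q$. By (12), each message $e$ therefore attains at least
$$\big((1-\varepsilon)^2d_e-3(KM+1)\varepsilon\big)^+$$
degrees of freedom, with vanishing error and vanishing leakage. Letting $\varepsilon\to0$ shows that $d$ lies in the SDoF region.

In the constant model, the exceptional set of gains is the union over $J$ of the null sets in Lemma 5. It is null, and it does not depend on $d$ or on the secrecy pattern. This completes the proof of Theorem 1. ∎

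**Scope.** As in the main theorem of [1], the transmitters know the legitimate gains and the receivers do not collude. We make no claim about the separate reconfigurable-antenna model of [1], in which the transmitters have no channel knowledge.
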